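# A short proof of the mixed Laplace approximation for the marginal posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Spokoiny (2023) approximates a marginal posterior by a Gaussian mixture, with an error governed by the effective dimension of the target alone. We give a short, self-contained proof. The Taylor remainder of the log-density is bounded on the whole space by one convex function of a Gaussian norm, and one integration by parts controls the exponential moment of this function. The conditions are slightly weaker than the original ones, and the error bound is slightly smaller.

*AMS 2010 Subject Classification:* Primary 62F15. Secondary 60E15.

## 1 Introduction

Consider a posterior with density proportional to $e^{f(\boldsymbol x,\boldsymbol a)}$, where $\boldsymbol x$ is the target and $\boldsymbol a$ is a nuisance parameter of possibly large dimension. Applying Laplace's method in $\boldsymbol x$ for each fixed $\boldsymbol a$ produces a mixture of Gaussian laws. Theorem 2.5 of Spokoiny (2023), the main result of that paper, shows that this mixture approximates the $\boldsymbol x$-marginal with an error of order $\sqrt{\mathtt p^3/n}$. Here $\mathtt p$ is the effective dimension of the target and $n$ is the sample size.

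The work lies in a bound for fixed $\boldsymbol a$. This bound must compare *unnormalized* densities, because the normalizing constants become the weights of the mixture. The original proof follows Spokoiny (2022) and splits the integral of $e^f$ into a local part and a tail. The local part requires an interpolation between two densities, an auxiliary Gaussian measure, determinant estimates, and higher moments of quadratic forms. The tail requires a separate integration against a deviation bound. Katsevich and Spokoiny (2025) give a corrected version of the tail argument.

Kasprzak, Giordano and Broderick (2022), Katsevich (2023), and Katsevich and Spokoiny (2025) keep this splitting and treat the local part by a log-Sobolev inequality. Under a Lipschitz condition on the Hessian, the last of these papers obtains the better rate $\mathtt p/\sqrt n$. These total variation bounds compare normalized measures, so they do not by themselves identify the mixture weights. For expansions of the Laplace integral under higher order smoothness, see Katsevich and Katsevich (2026). For Stein's method applied to the posterior itself, see Fischer et al. (2022) and Rosa (2026).

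### Contribution of this paper

We prove the mixed Laplace approximation, with its constants, from one elementary inequality. If $\boldsymbol\gamma$ is standard normal, $0\le B\le I$, and $\xi^2=\langle B\boldsymbol\gamma,\boldsymbol\gamma\rangle$, then for nondecreasing $g$
$$
\mathbb E\,(\xi^2-\operatorname{tr}B)\,g(\xi)\le \mathbb E\,\xi g'(\xi).
$$
A single choice of $g$ replaces both the local analysis and the estimate of the posterior tail. It bounds $\mathbb E e^{\psi(\xi)}$, where $\psi$ is an envelope of the Taylor remainder, in terms of $\mathbb E\psi'(\xi)$. The latter involves only $\mathbb E\xi^2$ and the usual Gaussian tail bound, which follows from the same inequality.

Several ingredients are known. The displayed inequality is an instance of the integration by parts formula of Nourdin and Peccati (2009). Deriving tail bounds from such formulas follows Chatterjee (2007) and Nourdin and Viens (2008). Integrating a third derivative bound along rays is standard for self-concordant functions (Nesterov and Nemirovskii, 1994), and the continuation by concavity appears in Spokoiny (2022). The rescaling of the local metric is borrowed from Katsevich and Spokoiny (2025). The step we have not seen elsewhere is Lemma B.3 and its use for the whole Laplace integral.

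We do not reprove the later results of Spokoiny (2023) on elliptic sets and on the error-in-operator model, which combine the main theorem with Gaussian comparison.

### Organization of the paper

Section 2 states the conditional bound and derives the main theorem from it. Appendix A proves the conditional bound. Appendix B proves the Gaussian inequalities used there.

## 2 Laplace approximation of the marginal

Let $f$ be a measurable function of $\boldsymbol\upsilon=(\boldsymbol x,\boldsymbol a)\in\Upsilon=\mathbb R^d\times\mathsf A$, where $\mathsf A\subseteq\mathbb R^q$, with a point of maximum $\boldsymbol\upsilon^*=(\boldsymbol x^*,\boldsymbol a^*)$. Throughout, $\boldsymbol\gamma$ is standard normal in $\mathbb R^d$, and $\mathtt x\ge1/2$ is a fixed number.

### 2.1 Conditional Laplace approximation

For each $\boldsymbol a\in\mathsf A$, let $f_{\boldsymbol a}=f(\cdot,\boldsymbol a)$ be three times differentiable, with maximizer $\boldsymbol x_{\boldsymbol a}$ and $F_{\boldsymbol a}=-\nabla^2f_{\boldsymbol a}(\boldsymbol x_{\boldsymbol a})>0$. The remainder of its quadratic approximation is
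$$
R_{\boldsymbol a}(\boldsymbol u)=f_{\boldsymbol a}(\boldsymbol x_{\boldsymbol a}+\boldsymbol u)-f_{\boldsymbol a}(\boldsymbol x_{\boldsymbol a})+\tfrac12\|F_{\boldsymbol a}^{1/2}\boldsymbol u\|^2 .
$$
The first condition concerns concavity.

**$(\mathcal C_{\boldsymbol a})$** *There is a symmetric matrix $D_{\boldsymbol a}$ with $D_{\boldsymbol a}^2\le F_{\boldsymbol a}$ such that $R_{\boldsymbol a}(\boldsymbol u)-\frac12\|D_{\boldsymbol a}\boldsymbol u\|^2$ is concave in $\boldsymbol u\in\mathbb R^d$.*

We take $D_{\boldsymbol a}$ measurable in $\boldsymbol a$. The effective target dimension and the associated radius are
$$
\mathtt p_{\boldsymbol a}=\operatorname{tr}(D_{\boldsymbol a}^2F_{\boldsymbol a}^{-1}),\qquad
\mathtt r_{\boldsymbol a}=2\sqrt{\mathtt p_{\boldsymbol a}}+\sqrt{2\mathtt x}.
$$
The second condition concerns smoothness along rays.

**$(\mathcal S_{3|\boldsymbol a})$** *With $\tau=\mathsf c_3n^{-1/2}$, for $\|D_{\boldsymbol a}\boldsymbol u\|\le\mathtt r_{\boldsymbol a}$ and $t\in[0,1]$,*
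$$
\bigl|\langle\nabla^3f_{\boldsymbol a}(\boldsymbol x_{\boldsymbol a}+t\boldsymbol u),\boldsymbol u^{\otimes3}\rangle\bigr|\le\tau\|D_{\boldsymbol a}\boldsymbol u\|^3 .
$$

Spokoiny (2023) writes this condition for $h_{\boldsymbol a}=-f_{\boldsymbol a}/n$ in the metric $\mathsf m_{\boldsymbol a}=n^{-1/2}D_{\boldsymbol a}$, and imposes it up to the larger radius $\nu^{-1}\mathtt r_{\boldsymbol a}$, $2/3\le\nu<1$. As in that paper, set
$$
\diamondsuit_{\boldsymbol a}=\frac\tau2(\mathtt p_{\boldsymbol a}+1)^{3/2}=\frac{\mathsf c_3}2\sqrt{\frac{(\mathtt p_{\boldsymbol a}+1)^3}{n}} .
$$

**Proposition 2.1.** *Assume $(\mathcal C_{\boldsymbol a})$, $(\mathcal S_{3|\boldsymbol a})$, and $\tau\,\mathtt r_{\boldsymbol a}\mathtt p_{\boldsymbol a}\le1$. Then*
$$
\mathbb E\,\bigl|\exp R_{\boldsymbol a}(F_{\boldsymbol a}^{-1/2}\boldsymbol\gamma)-1\bigr|\le\diamondsuit_{\boldsymbol a}+e^{-\mathtt x}. \tag{2.1}
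$$

The proof is given in Appendix A.

### 2.2 Approximation by a Gaussian mixture

With $F=F_{\boldsymbol a^*}$, define
$$
\phi_{\boldsymbol a}=f_{\boldsymbol a}(\boldsymbol x_{\boldsymbol a})-f(\boldsymbol\upsilon^*),\qquad
\delta_{\boldsymbol a}=\tfrac12\log\det(F_{\boldsymbol a}^{-1}F).
$$
The mixing distribution and the averaged error are
$$
\mu(d\boldsymbol a)=\frac{e^{\phi_{\boldsymbol a}+\delta_{\boldsymbol a}}\,d\boldsymbol a}{\int_{\mathsf A}e^{\phi_{\boldsymbol b}+\delta_{\boldsymbol b}}\,d\boldsymbol b},\qquad
\diamondsuit_{\mathsf A}=\int_{\mathsf A}\diamondsuit_{\boldsymbol a}\,\mu(d\boldsymbol a).
$$
As in the original statement, the denominator is understood to be positive and finite.

**Theorem 2.2.** *Assume $(\mathcal C_{\boldsymbol a})$, $(\mathcal S_{3|\boldsymbol a})$, and $\tau\,\mathtt r_{\boldsymbol a}\mathtt p_{\boldsymbol a}\le1$ for all $\boldsymbol a\in\mathsf A$. Then every measurable $g$ on $\Upsilon$ with $|g|\le1$ satisfies*
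$$
\left|\frac{\int_\Upsilon g(\boldsymbol\upsilon)\,e^{f(\boldsymbol\upsilon)}d\boldsymbol\upsilon}{\int_\Upsilon e^{f(\boldsymbol\upsilon)}d\boldsymbol\upsilon}
-\int_{\mathsf A}\mathbb E\,g(\boldsymbol x_{\boldsymbol a}+F_{\boldsymbol a}^{-1/2}\boldsymbol\gamma,\boldsymbol a)\,\mu(d\boldsymbol a)\right|
\le2\,(\diamondsuit_{\mathsf A}+e^{-\mathtt x}). \tag{2.2}
$$

**Remark 2.1.** Theorem 2.5 of Spokoiny (2023) assumes $\tau\,\mathtt r_{\boldsymbol a}\mathtt p_{\boldsymbol a}\le3/4$ and $\diamondsuit_{\mathsf A}+e^{-\mathtt x}<1/2$. The latter forces $\mathtt x>\log2>1/2$, so our assumptions hold. Its conclusion is (2.2) for functions $g$ of $\boldsymbol x$ alone, with the right-hand side divided by $1-\diamondsuit_{\mathsf A}-e^{-\mathtt x}$. It is therefore contained in Theorem 2.2.

*Proof.* Let $M$ be the law of $(\boldsymbol x,\boldsymbol a)$ when $\boldsymbol a\sim\mu$ and, given $\boldsymbol a$, $\boldsymbol x\sim\mathcal N(\boldsymbol x_{\boldsymbol a},F_{\boldsymbol a}^{-1})$. By the definition of $\delta_{\boldsymbol a}$, its density is proportional to
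$$
\exp\bigl\{\phi_{\boldsymbol a}-\tfrac12\|F_{\boldsymbol a}^{1/2}(\boldsymbol x-\boldsymbol x_{\boldsymbol a})\|^2\bigr\}.
$$
Multiplying this by $L=\exp R_{\boldsymbol a}(\boldsymbol x-\boldsymbol x_{\boldsymbol a})$ gives $e^{f(\boldsymbol\upsilon)-f(\boldsymbol\upsilon^*)}$. Averaging (2.1) over $\mu$ gives $\mathbb E_M|L-1|\le\diamondsuit_{\mathsf A}+e^{-\mathtt x}$. The posterior has density $L/Z$ with respect to $M$, where $Z=\mathbb E_ML$. Hence the left-hand side of (2.2) is at most
$$
\mathbb E_M|L/Z-L|+\mathbb E_M|L-1|=|1-Z|+\mathbb E_M|L-1|\le2\,\mathbb E_M|L-1| . \qquad\square
$$

## Appendix A. A dimension free bound for the Laplace integral

This section proves Proposition 2.1. The value $\boldsymbol a$ is fixed and dropped from the notation.

### A.1 Scaling

We may assume $\mathtt p\ge1$. Indeed, if $\mathtt p=0$, then $D=0$ and $(\mathcal S_{3|\boldsymbol a})$ gives $R\equiv0$. If $0<\mathtt p<1$, replace $D$ and $\tau$ by $\tilde D=\mathtt p^{-1/2}D$ and $\tilde\tau=\mathtt p^{3/2}\tau$. Then $\tilde{\mathtt p}=1$, so $D^2\le\tilde D^2\le F$, and $\sqrt{\mathtt p}\,\tilde{\mathtt r}\le\mathtt r$. Thus both conditions persist. Moreover, $\tilde\tau\,\tilde{\mathtt r}\,\tilde{\mathtt p}\le\tau\,\mathtt r\,\mathtt p$ and $\tilde\diamondsuit=\tau(2\mathtt p)^{3/2}/2\le\diamondsuit$.

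From now on $\mathtt p\ge1$, and in particular $\tau\mathtt r\le1$.

### A.2 An envelope for the remainder

Define $\psi\in C^1[0,\infty)$ by
$$
\psi(0)=\psi'(0)=0,\qquad
\psi''(s)=\begin{cases}\tau s,& s<\mathtt r,\\ 1,& s>\mathtt r.\end{cases}
$$
Then $0\le\psi''\le1$ and $\psi'(s)\le\tau s^2/2+(s-\mathtt r)_+$.

Fix $\boldsymbol v$ with $\|D\boldsymbol v\|=1$. The function $\rho(s)=R(s\boldsymbol v)$ vanishes at zero together with its first two derivatives. Condition $(\mathcal S_{3|\boldsymbol a})$ with $\boldsymbol u=\mathtt r\boldsymbol v$ gives $|\rho'''|\le\tau$ on $[0,\mathtt r]$, so $|\rho''(s)|\le\tau s$ there. Condition $(\mathcal C_{\boldsymbol a})$ gives $\rho''\le1$ everywhere. Integrating twice, we get $|\rho|\le\psi$ on $[0,\mathtt r]$ and $\rho\le\psi$ on $[0,\infty)$.

The variable $\xi=\|DF^{-1/2}\boldsymbol\gamma\|$ is almost surely positive. It follows that
$$
\mathbb E\,\bigl|\exp R(F^{-1/2}\boldsymbol\gamma)-1\bigr|\le\mathbb E\,e^{\psi(\xi)}-1+\mathbb P(\xi>\mathtt r). \tag{A.1}
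$$

### A.3 Finalizing the proof

We apply Appendix B with $B=F^{-1/2}D^2F^{-1/2}$. Put
$$
t=\sqrt{\mathtt p+1},\qquad y=\mathtt r-\sqrt{\mathtt p}=\sqrt{\mathtt p}+\sqrt{2\mathtt x},\qquad \eta=e^{-y^2/2},\qquad\beta=\tau\,\mathtt p\,t/2 .
$$
Since $\mathtt p\ge1$ and $2\mathtt x\ge1$, we have $t\le y$, $2t\le\mathtt r$, and $y^2\ge2\mathtt x+3$. The last inequality implies $2\eta\le e^{-\mathtt x}$. By Lemma B.2,
$$
\mathbb P(\xi>\mathtt r)\le\eta,\qquad
\mathbb E(\xi-\mathtt r)_+\le\int_y^\infty e^{-s^2/2}ds\le\frac\eta y\le\frac\eta t .
$$
Together with $\mathbb E\xi^2=\mathtt p$, this gives $t\,\mathbb E\psi'(\xi)\le\beta+\eta$.

Next, $\beta\le\tau\,\mathtt p\,\mathtt r/4\le1/4$ and $\beta\le\diamondsuit\le2\beta\le1/2$. At the point $t$ we have $\psi(t)=\diamondsuit/3$ and, in the notation of Lemma B.3, $t\,k(t)=2-\diamondsuit>0$. That lemma yields
$$
\mathbb E\,e^{\psi(\xi)}\le e^{\diamondsuit/3}\Bigl(1+\frac{\beta+\eta}{2-\diamondsuit}\Bigr). \tag{A.2}
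$$

It remains to simplify the constants. From $3\beta\le4\beta(1-\beta)\le4\diamondsuit(1-\diamondsuit)\le\diamondsuit(2-\diamondsuit)^2$ we get
$$
1+\frac{\beta}{2-\diamondsuit}\le1+\frac{\diamondsuit(2-\diamondsuit)}3=(1+\diamondsuit)\Bigl(1-\frac\diamondsuit3\Bigr)\le(1+\diamondsuit)\,e^{-\diamondsuit/3}.
$$
Also $e^{\diamondsuit/3}\le e^{1/6}<2-\diamondsuit$. So the right-hand side of (A.2) is at most $1+\diamondsuit+\eta$, and that of (A.1) is at most $\diamondsuit+2\eta\le\diamondsuit+e^{-\mathtt x}$. This proves Proposition 2.1. $\square$

## Appendix B. Some inequalities for Gaussian quadratic forms

In this section $B$ is a symmetric matrix with $0\le B\le I$ and $\mathtt p=\operatorname{tr}B\ge1$. We write $\xi(\boldsymbol z)=\langle B\boldsymbol z,\boldsymbol z\rangle^{1/2}$ and $\xi=\xi(\boldsymbol\gamma)$.

**Lemma B.1.** *Let $g\ge0$ be nondecreasing, continuous, and piecewise $C^1$ on $[0,\infty)$. Suppose that $g(s)+g'(s)\le Ce^{(s-c)_+^2/2}$ for some $c,C>0$. Then*
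$$
\mathbb E\bigl\{(\xi^2-\mathtt p)\,g(\xi)-\xi g'(\xi)\bigr\}\le0 . \tag{B.1}
$$

*Proof.* Consider the locally Lipschitz vector field $V(\boldsymbol z)=g(\xi(\boldsymbol z))B\boldsymbol z$. Since $\xi(\boldsymbol z)\le\|\boldsymbol z\|$, the products of $V$ and of its derivatives with the Gaussian density decay exponentially. Integration by parts therefore gives $\mathbb E\langle\boldsymbol\gamma,V(\boldsymbol\gamma)\rangle=\mathbb E\operatorname{div}V(\boldsymbol\gamma)$, that is,
$$
\mathbb E\,\xi^2g(\xi)=\mathtt p\,\mathbb E\,g(\xi)+\mathbb E\,\frac{\|B\boldsymbol\gamma\|^2}{\xi}\,g'(\xi).
$$
Now use $\|B\boldsymbol\gamma\|^2\le\xi^2$ and $g'\ge0$. $\square$

The first consequence is a classical deviation bound; cf. Laurent and Massart (2000).

**Lemma B.2.** *For $y\ge0$, it holds $\mathbb P(\xi>\sqrt{\mathtt p}+y)\le e^{-y^2/2}$.*

*Proof.* For $\lambda\ge0$, let $m=\frac{d}{d\lambda}\log\mathbb Ee^{\lambda\xi}$. Jensen's inequality and (B.1) with $g(s)=e^{\lambda s}$ give
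$$
m^2\le\frac{\mathbb E\,\xi^2e^{\lambda\xi}}{\mathbb E\,e^{\lambda\xi}}\le\mathtt p+\lambda m .
$$
Hence $m\le\sqrt{\mathtt p}+\lambda$, and $\log\mathbb Ee^{\lambda\xi}\le\lambda\sqrt{\mathtt p}+\lambda^2/2$. Apply Markov's inequality with $\lambda=y$. $\square$

The second consequence bounds an exponential moment by a first moment.

**Lemma B.3.** *Let $\psi\in C^1[0,\infty)$ with $\psi'\ge0$, and let both $\psi'(s)$ and $s-\psi'(s)$ be nondecreasing. Define*
$$
k(s)=s-\psi'(s)-\frac{\mathtt p-1}{s}.
$$
*Then for any $t>0$ with $k(t)>0$,*
$$
\mathbb E\,e^{\psi(\xi)}\le e^{\psi(t)}\Bigl(1+\frac{\mathbb E\,\psi'(\xi)}{k(t)}\Bigr).
$$

*Proof.* The function $w(s)=(e^{\psi(s)-\psi(t)}-1)_+$ is convex and vanishes on $[0,t]$. Hence $g(s)=w(s)/s$, with $g(0)=0$, is nondecreasing. The function $k$ is nondecreasing as well. In particular $\psi'(s)\le s-k(t)$ for $s\ge t$, so $g$ satisfies the growth condition of Lemma B.1 with $c=k(t)$.

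For $s>0$, $s\ne t$, we have $w'\le(1+w)\psi'$, and therefore
$$
(s^2-\mathtt p)\,g(s)-sg'(s)=\Bigl(s-\frac{\mathtt p-1}s\Bigr)w(s)-w'(s)\ge k(s)\,w(s)-\psi'(s)\ge k(t)\,w(s)-\psi'(s).
$$
By (B.1), $k(t)\,\mathbb E\,w(\xi)\le\mathbb E\,\psi'(\xi)$. The assertion follows from $e^{\psi(s)}\le e^{\psi(t)}\{1+w(s)\}$. $\square$
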